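\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\operatorname{Mat}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ncrk}{\operatorname{ncrk}}

\title{On Hankel matrices and non-commutative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen and Makam used exterior multiplication to show that the non-commutative rank of a linear matrix can be almost twice its commutative rank. We prove their theorem by a single induction, whose step is to collect the terms containing one basis vector. The proof needs no determinants, representation theory or vectors in general position, and it works in every characteristic. It also yields their equations for tensors of border rank at most $2m-4$ in $K^m\otimes K^m\otimes K^m$ for odd $m$, and improves $2m-4$ to $2m-3$.
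\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear matrices and linear subspaces}
Let $K$ be an infinite field of any characteristic. A linear matrix $t_1X_1+\dots+t_nX_n$, with each $X_i$ in the space $\M_{a,b}$ of $a\times b$ matrices over $K$, has two ranks. One is taken over the field of rational functions in the $t_i$, and the other over the free skew field. Both depend only on $\X=\spa(X_1,\dots,X_n)$, and they equal the numbers $\rk(\X)$ and $\ncrk(\X)$ below (see \cite{FR,IQS}). As in \cite{DM}, we work with $\X$ throughout.

\begin{definition}
Let $\X\subseteq\M_{a,b}$ be a linear subspace. Write $\rk(\X)$ for the largest rank of a matrix in $\X$. The blow-up $\X^{\{d\}}=\X\otimes\M_{d,d}$ is the space of $d\times d$ block matrices with all blocks in $\X$. The non-commutative rank of $\X$ is
$$
\ncrk(\X)=\sup_{d\geq 1}\frac{\rk(\X^{\{d\}})}{d}.
$$
Neither $\rk(\X)$ nor $\ncrk(\X)$ can exceed $\min(a,b)$. We call either one full if it has this value.
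\end{definition}

\subsection{The ratio of the two ranks}
Fortin and Reutenauer proved in \cite{FR} that $\ncrk(\X)\leq 2\rk(\X)$. Derksen and Makam showed in \cite{DM} that the constant $2$ cannot be lowered. To describe their examples, let $0\leq p<n$, and for $v\in K^n$ let $L_v:\Ext^pK^n\to\Ext^{p+1}K^n$ be the map $w\mapsto v\wedge w$. Put $\X(p,n)=\{L_v\mid v\in K^n\}$.

\begin{example}
In suitable bases, $\X(1,3)$ is the space of alternating $3\times3$ matrices. Its rank is $2$, while its non-commutative rank is $3$.
\end{example}

Our purpose is to give a simpler proof of the following theorem and its corollary.

\begin{theorem}[{\cite[Theorem~1.15]{DM}}]\label{ratio}
For every $p\geq 0$,
$$
\frac{\ncrk(\X(p,2p+1))}{\rk(\X(p,2p+1))}=\frac{2p+1}{p+1}.
$$
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.16]{DM}}]\label{family}
The non-commutative rank of $\X(p,n)$ is full whenever $0\leq p<n$. Its rank is not full when $0<p<n-1$.
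\end{corollary}

The difficulty lies in finding an invertible matrix in some blow-up of $\X(p,2p+1)$. In \cite{DM}, this is done in characteristic $0$ by quoting a result of Landsberg on a block Toeplitz matrix (see \cite{Landsberg}), which rests on work of Landsberg and Ottaviani in \cite{LO}. Derksen and Makam later treated all fields in \cite{DM2}, by isolating one term in the expansion of the determinant. One can also order the bases so that the matrix becomes triangular (see \cite[Section~2.5]{Lbook}).

The simplest earlier argument we know is due to Lovitz (see \cite[Lemma~3.1]{Lovitz}, stated over $\mathbb C$). He substitutes rank one matrices built from two families of $2p+1$ vectors in general position, which the Vandermonde determinant supplies. He then expands a kernel vector in the basis indexed by $p$-element subsets, and applies general position to each family in turn.

That argument is already short. Ours dispenses with the auxiliary vectors, the determinant and the expansion over subsets. We keep Landsberg's matrix, written in Hankel form, but let the numbers of rows and columns vary independently.

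\begin{proposition}\label{hankel}
Let $p,q\geq0$, and let $v_0,\dots,v_{p+q}$ be linearly independent vectors in a vector space $V$. If $w_0,\dots,w_q\in\Ext^pV$ satisfy
\begin{equation}\label{system}
\sum_{j=0}^q v_{i+j}\wedge w_j=0\qquad\text{for }0\leq i\leq p,
\end{equation}
then $w_0=\dots=w_q=0$.
\end{proposition}

The point is that $v_0$ occurs only in the corner of the matrix $(v_{i+j})$, and deleting either the first row or the first column leaves a Hankel matrix in $v_1,\dots,v_{p+q}$. Splitting off one basis vector is a standard device. It appears in \cite[Lemma~4.1]{DM}, where it serves to compute the commutative rank and to pass from Theorem~\ref{ratio} to Corollary~\ref{family}. Our observation is that, for rectangular Hankel matrices, it proves the invertibility too.

\subsection{Applications to border rank}
Let $m=2p+1\geq3$. We regard a tensor $T\in K^m\otimes K^m\otimes K^m$ as an $m\times m$ matrix whose entries are vectors in the first factor. Replacing each entry $v$ by the block $L_v\in\X(p,m)$ gives a square matrix $\psi(T)$ of size $m\binom mp$. This is the Koszul flattening of \cite{LO}. The second main result of Derksen and Makam, \cite[Theorem~6.1]{DM}, is the case $r=2m-4$ of the next theorem, in characteristic $0$. They extended that case to all fields in \cite{DM2}.

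\begin{theorem}\label{equations}
Let $0\leq r\leq 2m-3$ and $D=r\binom{2p}{p}$. The minors of $\psi$ of size $D+1$ vanish on all tensors of border rank at most $r$, and at least one of them is a non-zero polynomial.
\end{theorem}

Over $\mathbb C$, Lovitz reaches $r=2m-2$ with a different tensor and a further argument (see \cite[Corollary~1.3]{Lovitz}). We do not recover that result.

Section~\ref{sec:ratio} proves Proposition~\ref{hankel}, Theorem~\ref{ratio} and Corollary~\ref{family}, and Section~\ref{sec:border} proves Theorem~\ref{equations}. The proofs use none of the results cited above.

\section{Hankel matrices and the ratio of ranks}\label{sec:ratio}

\begin{proof}[Proof of Proposition~\ref{hankel}]
We use induction on $p+q$. Write $V=Kv_0\oplus W$ with $v_1,\dots,v_{p+q}\in W$, and write $w_j=x_j+v_0\wedge y_j$ with $x_j\in\Ext^pW$ and $y_j\in\Ext^{p-1}W$. The terms of \eqref{system} containing $v_0$ give
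$$
x_0=\sum_{j=1}^q v_j\wedge y_j
\qquad\text{and}\qquad
\sum_{j=0}^q v_{i+j}\wedge y_j=0\quad\text{for }1\leq i\leq p.
$$
The equations on the right are the case $(p-1,q)$ for $v_1,\dots,v_{p+q}$, so every $y_j$ is zero (for $p=0$ this holds because $\Ext^{-1}W=0$). Hence $w_0=x_0=0$. If $q=0$ we are done. Otherwise, what remains of \eqref{system} is the case $(p,q-1)$ for $v_1,\dots,v_{p+q}$, so $w_1=\dots=w_q=0$.
\end{proof}

From now on, $e_0,\dots,e_{n-1}$ is the standard basis of $K^n$. If $v\neq0$ and $K^n=Kv\oplus W$, then the image of $L_v$ is $v\wedge\Ext^pW\cong\Ext^pW$. Thus
\begin{equation}\label{crk}
\rk(\X(p,n))=\binom{n-1}{p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ratio}]
The square matrix $(L_{e_{i+j}})_{0\leq i,j\leq p}$ lies in $\X(p,2p+1)^{\{p+1\}}$, and its kernel is zero by Proposition~\ref{hankel} with $q=p$. So the non-commutative rank is full, that is, it equals $\binom{2p+1}{p}=\frac{2p+1}{p+1}\binom{2p}{p}$. By \eqref{crk}, the rank is $\binom{2p}{p}$.
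\end{proof}

\begin{remark}
Reversing the order of the block columns turns this matrix into the Toeplitz matrix of \cite[Proposition~4.6]{DM}. The proof of Proposition~\ref{hankel} does not use that $K$ is infinite, so it also shows that this Toeplitz matrix is invertible over every field, which is the central result of \cite{DM2}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{family}]
Take $q=n-1-p$. By Proposition~\ref{hankel}, the block matrix $(L_{e_{i+j}})_{0\leq i\leq p,\,0\leq j\leq q}$ has rank
$$
N=(q+1)\binom np=(p+1)\binom n{p+1}.
$$
Padding it with zero blocks gives an element of $\X(p,n)^{\{d\}}$, where $d=\max(p+1,q+1)$. Therefore
$$
\ncrk(\X(p,n))\geq\frac Nd=\min\left\{\binom np,\binom n{p+1}\right\},
$$
and the non-commutative rank is full. If $0<p<n-1$, then both of these binomial coefficients exceed $\binom{n-1}{p}$ by Pascal's rule, so the rank is not full by \eqref{crk}.
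\end{proof}

\section{Equations for border rank in odd dimension}\label{sec:border}

\begin{definition}
A tensor has border rank at most $r$ if it lies in the Zariski closure of the set of sums of $r$ pure tensors.
\end{definition}

Let $m=2p+1\geq3$, and consider the tensor
$$
T_0=\begin{pmatrix}H&0\\0&H'\end{pmatrix},\qquad
H=(e_{i+j})_{0\leq i,j\leq p},\qquad
H'=(e_{i+j})_{0\leq i\leq p-1,\ 1\leq j\leq p}.
$$
Up to the order of the columns, this is the tensor of \cite[Proposition~6.3]{DM}.

\begin{lemma}\label{kernel}
The kernel of $\psi(T_0)$ has dimension at most $\binom{2p}{p+1}$.
\end{lemma}

\begin{proof}
The block coming from $H$ has zero kernel by Proposition~\ref{hankel}. So the kernel of $\psi(T_0)$ can be identified with the space of tuples $w_1,\dots,w_p\in\Ext^pK^m$ such that
$$
\sum_{j=1}^p e_{i+j}\wedge w_j=0\qquad\text{for }0\leq i\leq p-1.
$$
Let $W=\spa(e_1,\dots,e_{2p})$, and write $w_j=x_j+e_0\wedge y_j$ as before. The $y_j$ satisfy the same $p$ equations, so they vanish by the case $(p-1,p-1)$ of Proposition~\ref{hankel} for $e_1,\dots,e_{2p-1}$. Hence the missing row $i=p$ defines a linear map
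$$
\ker\psi(T_0)\longrightarrow\Ext^{p+1}W,\qquad
(w_1,\dots,w_p)\longmapsto\sum_{j=1}^p e_{p+j}\wedge w_j.
$$
This map is injective by the case $(p,p-1)$ for $e_1,\dots,e_{2p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equations}]
The vanishing is the usual flattening argument of \cite{LO}. The matrix $\psi(v\otimes b\otimes c)$ is the Kronecker product of $bc^{\mathsf T}$ and $L_v$, so its rank is at most $\binom{2p}{p}$ by \eqref{crk}. Since $\psi$ is linear, its minors of size $D+1$ vanish on all sums of $r$ pure tensors, and hence on the Zariski closure of these sums.

On the other hand, Lemma~\ref{kernel} gives
$$
\rk\psi(T_0)\geq m\binom mp-\binom{2p}{p+1}
=\frac{m^2-p}{p+1}\binom{2p}{p}
=\left(2m-3+\frac{2}{p+1}\right)\binom{2p}{p}>D.
$$
So some minor of size $D+1$ is non-zero at $T_0$.
\end{proof}

Taking $r=2m-3$ in this proof improves the bound of \cite[Proposition~6.3]{DM} by one.

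\begin{corollary}
The tensor $T_0$ has border rank at least $2m-2$.
\end{corollary}

\end{document}
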